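\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\mt}{\wedge}
\newcommand{\ov}{\overline}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prb}[thm]{Problem}

\begin{document}

\title[CSP over infinite SMB algebras]{On the Constraint Satisfaction Problem over Semilattices of Infinite Mal'cev Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Constraint Satisfaction Problem over a finite semilattice of Mal'cev blocks (SMB algebra) is known to be tractable. We remove the assumption that the blocks are finite. An instance whose domains have $N$ blocks in total is solved in polynomial time with $O(N\log N)$ calls to an oracle for instances in which every domain is a single block. The size and the structure of the blocks play no role. This number of calls is optimal for deterministic algorithms, and it becomes exponential if the Mal'cev operations on the blocks are weakened to Taylor operations. The proof is elementary. It also gives a direct proof of Zhuk's reduction to the least blocks, which was asked for by Markovi\'c, Mar\'oti, McKenzie and Proki\'c.
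\end{abstract}

\maketitle

\section{Introduction, history and motivation}

The subject of this paper is the {\em Constraint Satisfaction Problem} (CSP) over {\em semilattices of Mal'cev blocks}, or SMB algebras. Such an algebra is divided into blocks, the blocks form a semilattice, and each block carries a Mal'cev operation. We prove that the CSP over an SMB algebra with finitely many blocks, of arbitrary cardinalities, reduces in polynomial time to the CSP inside the blocks.

\subsection{History}

Feder and Vardi \cite{FV} conjectured that the CSP over a finite template is either tractable or NP-complete. SMB algebras were introduced by Markovi\'c and McKenzie as a test case in which local propagation and Gaussian elimination have to be combined. They proved tractability when the blocks form a chain or a flat semilattice, and Mar\'oti extended this to trees. These proofs appear in \cite{MMMP}. Bergman and Failing \cite{BF} treated finite P\l onka sums, in which the blocks are tied together by homomorphisms. Bulatov \cite{BuSMB} then proved that the CSP over every finite SMB algebra is tractable, and the full conjecture was proved by Bulatov \cite{Bu} and by Zhuk \cite{Zh}.

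Recently Markovi\'c, Mar\'oti, McKenzie and Proki\'c \cite{MMMP} found a gap in \cite{BuSMB} and closed it in two ways. One of them uses a theorem of Zhuk which reduces a sufficiently consistent instance to the least blocks. Problem 7.1 of \cite{MMMP} asks for a proof of this theorem which avoids the rest of Zhuk's work; see also \cite{BDMPU}. For finite templates in general, Zhuk \cite{ZhUniv} has since shown that a combination of standard relaxations solves all tractable cases. Bodirsky \cite{Bo} obtained the running time $k^{O(k)}$ times a fixed polynomial for domains of size $k$.

\subsection{Motivation}

All these results concern finite domains. The proofs for general SMB algebras iterate polynomials until they become retractions, introduce a variable for every element of a domain, use the minimal sets of Tame Congruence Theory, and recurse on the size of the domain. None of this is available when a block is $\mathbb Z^k$, although linear equations over $\mathbb Z$ are tractable. It is therefore natural to ask whether tractability comes from the finiteness of the algebra, or only from the way the blocks are put together.

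Our main result, Theorem~\ref{main}, shows that the finiteness of the blocks is irrelevant. The algorithm is given the semilattice of blocks of each domain, and it is told which products of blocks each constraint meets. Otherwise it sees the instance only through an oracle for instances in which each variable is confined to one block. If the domains have $N$ blocks in total, it decides the instance in polynomial time with $O(N\log N)$ calls to the oracle. The polynomial is the same for all SMB algebras. For finite algebras we recover the theorem of \cite{BuSMB,MMMP}. We also obtain tractability whenever the blocks are finitely generated abelian groups, however the operations act between different blocks.

The theorem is sharp in three respects. The bound $O(N\log N)$ is optimal for deterministic algorithms. A single variable may require as many calls as its domain has blocks. Finally, the theorem is false for Taylor blocks, even with three blocks in each domain.

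The closest earlier result is the algorithm for chains \cite[Theorem 3.7]{MMMP}, which also uses the Mal'cev algorithm only as a subroutine. From it we take the idea of looking at a smallest unsolvable restriction. Our strands extend those used for flat semilattices in \cite[Theorem 3.9]{MMMP}, and they play the part of the coherent sets of \cite{BuSMB}. Consistent maps are due to Mar\'oti, and our systems of representatives resemble his decomposition of an instance \cite[Section 4]{MMMP}, taken over blocks instead of elements. The new ingredient is an explicit interpolation formula for consistent maps. It may be viewed as a non-abelian form of the inclusion--exclusion in Solomon's M\"obius algebra \cite{So}.

\subsection{Overview}

Section 2 fixes the notation and the model of computation. Section 3 constructs consistent retractions onto the least blocks. Section 4 applies them to Problem 7.1 of \cite{MMMP}. Section 5, which does not depend on Section 4, proves the main theorem. Section 6 contains the lower bounds, and Section 7 states what remains open. Outside results are used only in Corollary~\ref{affine} and Proposition~\ref{calls}(2).

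\section{Background and Notation}

\subsection{SMB algebras}

A ternary operation $d$ is {\em Mal'cev} if it satisfies $d(x,y,y)=x=d(y,y,x)$. The following is Definition 3.1 of \cite{MMMP}.

\begin{df}
An {\em SMB algebra} is an idempotent algebra $\m A=(A;\mt,d)$ with a congruence $\sim$ such that $(A/{\sim};\mt)$ is a semilattice and, on each $\sim$-class, $\mt$ is the first projection and $d$ is a Mal'cev operation. The $\sim$-classes are the {\em blocks}.
\end{df}

We assume throughout that there are finitely many blocks, but the blocks may be infinite. We write $L$ for the meet-semilattice $A/{\sim}$ and $\ell:A\to L$ for the quotient map, and we call $\ell(x)$ the {\em level} of $x$. The least block is denoted by $\min(\m A)$.

Put $xy:=x\mt(x\mt y)$. If $\ell(x)\le\ell(y)$, then $x\mt y\sim x$. Hence
\begin{equation}\label{mult}
\ell(xy)=\ell(x)\mt\ell(y),\qquad\text{and}\qquad xy=x\ \text{ whenever }\ \ell(x)\le\ell(y).
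\end{equation}
This multiplication need not be associative, and longer products are bracketed from the left.

Conversely, suppose that a set has a map $\ell$ onto a finite semilattice, a multiplication satisfying \eqref{mult}, and a Mal'cev operation $d$ on each fibre of $\ell$. Then the multiplication and $d(xyz,yxz,zxy)$ make it an SMB algebra. We replace every SMB algebra by its term reduct of this form, which can only add subuniverses. A relation is then a subuniverse iff it is closed under multiplication and its intersection with each product of blocks is closed under $d$.

\begin{exmpl}\label{three}
Let $\m E$ have the blocks $\mathbb Z_2<\{\top\}$, with $d(x,y,z)=x+y+z$ on $\mathbb Z_2$. Put $\top y=y$, and $xy=x$ for $x\in\mathbb Z_2$. This is an SMB algebra.
\end{exmpl}

\subsection{CSP}

\begin{df}
An {\em instance} $P$ consists of a finite set $V$ of variables, an SMB algebra $\m A_v$ with semilattice of levels $L_v$ for each $v\in V$, and a finite list of {\em constraints} $(S,R)$. Here $S$ is a nonempty subset of $V$, the {\em scope}, and $R$ is a subuniverse of $\prod_{v\in S}\m A_v$. A {\em solution} is an $f\in\prod_{v\in V}A_v$ with $f|_S\in R$ for every constraint. We assume that every variable lies in some scope.
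\end{df}

Levels of tuples are taken coordinatewise. The set $\ov R=\ell(R)$ is a subsemilattice of $\prod_{v\in S}L_v$. A nonempty $R$ is itself an SMB algebra, with blocks $R_m=\{r\in R:\ell(r)=m\}$ for $m\in\ov R$. A product of solutions is a solution, so the solutions of a solvable instance have a least level.

For $W\subseteq V$, the {\em restriction} $P|_W$ has the variables $W$ and the constraints $(S\cap W,\pr_{S\cap W}R)$ for which $S\cap W\ne\emptyset$. To {\em tighten} $P$ is to replace some $L_v$ or $\ov R$ by a subsemilattice, and to discard all elements and tuples which use a removed level. The result is again an instance, and the blocks $R_m$ which survive are unchanged.

\begin{lm}\label{lower}
Let $(S,R)$ be a constraint, $m\in\ov R$ and $J\subseteq S$. If $r\in R$ satisfies $\ell(r)\ge m$ and $\ell(r)|_J=m|_J$, then some $r'\in R_m$ agrees with $r$ on $J$.
\end{lm}

\begin{proof}
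Take $r'=re$ for any $e\in R_m$ and apply \eqref{mult}.
\end{proof}

\subsection{Outlines and block instances}

\begin{df}
The {\em outline} of $P$ consists of $V$, the scopes, the tables of the semilattices $L_v$, and the lists of elements of the relations $\ov R$. We put $N=\sum_{v\in V}|L_v|$.

A {\em block instance} over $P$ is a finite instance in which each domain is a block of some $\m A_v$ and each constraint relation is a block $R_m$ of a constraint relation of $P$. The {\em block oracle} decides whether a given block instance has a solution.
\end{df}

The outline is finite even when the domains are not. Our algorithms read the outline and call the block oracle, to which they refer to blocks by their names. They have no other access to the elements or the operations.

\section{Consistent retractions onto the least blocks}

\subsection{Strands}

Call $P$ {\em level minimal} if every $\ov R$ projects onto $L_v$ for each $v$ in its scope. Assume this for the rest of the subsection. A {\em node} is a pair $(v,s)$ with $v\in V$ and $s\in L_v$. For a constraint $(S,R)$, $v\in S$ and $s\in L_v$, put
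\[
m_R(v,s)=\bigwedge\{m\in\ov R:m_v\ge s\}.
\]
This is the least member of $\ov R$ whose $v$-coordinate is at least $s$. By level minimality, that coordinate equals $s$. For $m\in\ov R$ put
\[
I_R(m)=\{v\in S:m=m_R(v,m_v)\}.
\]

We draw an {\em arc} $(v,s)\to(u,t)$ if $t\le m_R(v,s)_u$ for some constraint $(S,R)$ with $u,v\in S$. In particular, $(v,s)\to(v,t)$ whenever $t\le s$. Let $\Rightarrow$ be the transitive closure of $\to$. Every solution $f$ {\em respects} $\Rightarrow$: if $(v,s)\Rightarrow(u,t)$ and $\ell(f(v))\ge s$, then $\ell(f(u))\ge t$.

\begin{df}
A {\em strand} is a class of the equivalence relation associated with the preorder $\Rightarrow$. The instance $P$ is {\em level consistent} if it is level minimal and $(v,s)\Rightarrow(v,t)$ holds only when $t\le s$.
\end{df}

In a level consistent instance, a strand $\sigma$ contains at most one node $(v,s)$ for each $v$. We then regard $\sigma$ as a function $v\mapsto s$, and denote its domain by $W_\sigma$. The strands are partially ordered by $\Rightarrow$. We give them distinct {\em ranks} so that $\sigma\Rightarrow\rho$ implies $\rk\sigma\ge\rk\rho$, and write $\rk(v,s)$ for the rank of the strand of $(v,s)$. Note that $\rk(v,\cdot)$ is injective on $L_v$.

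\begin{lm}\label{local}
Let $(S,R)$ be a constraint and $m\in\ov R$. The nodes $(v,m_v)$ with $v\in I_R(m)$ lie in one strand. If $v\in I_R(m)$ and $m'<m$ in $\ov R$, then $m'_v<m_v$.
\end{lm}

\begin{proof}
For $u,v\in I_R(m)$ we have $m_R(v,m_v)=m$, which gives $(v,m_v)\to(u,m_u)$. If $m'_v=m_v$, then $m'\ge m_R(v,m_v)=m$.
\end{proof}

\subsection{Interpolation}

Let $\m A$ be an SMB algebra. Let $D\subseteq A$ be the union of the blocks in a down-set of $L$, and let $p:D\to\min(\m A)$ be an arbitrary map. For a nonempty finite sequence $\mathbf c$ of elements of $D$, we define $p[\mathbf c]:A\to\min(\m A)$ by recursion on the length:
\[
p[c](x)=p(xc),\qquad
p[\mathbf c,e](x)=d\big(\,p[\mathbf c](x),\ p[\mathbf c](xe),\ p(xe)\,\big).
\]
Here $p$ is only ever applied to products $yc$ with $c$ a member of the sequence, and these lie in $D$.

\begin{lm}\label{interp}\mbox{}
\begin{enumerate}
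\item If $\ell(x)\le\ell(c)$ for some member $c$ of $\mathbf c$, then $p[\mathbf c](x)=p(x)$.
\item The map $p[\mathbf c]$ does not change if we delete from $\mathbf c$ a member whose level is less than or equal to that of an earlier member.
\end{enumerate}
\end{lm}

\begin{proof}
For a sequence of length one, (1) follows from $xc=x$. Assume (1) for $\mathbf c$, and consider the three arguments of $d$ in the definition of $p[\mathbf c,e](x)$.

If $\ell(x)\le\ell(e)$, then $xe=x$. The first two arguments coincide, and the value is $p(x)$. If $\ell(xe)\le\ell(c)$ for a member $c$ of $\mathbf c$, then the last two arguments coincide, and the value is $p[\mathbf c](x)$. The second observation applies when $\ell(x)\le\ell(c)$, which completes the proof of (1).

It also applies to every $x$ when $\ell(e)\le\ell(c)$, so in that case $p[\mathbf c,e]=p[\mathbf c]$. The later steps of the recursion use the earlier members only through this map, which proves (2).
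\end{proof}

\subsection{The retraction theorem}

\begin{df}
A {\em consistent retraction} of $P$ onto the least blocks is a family of maps $p_v:A_v\to\min(\m A_v)$, $v\in V$, such that $p_v$ is the identity on $\min(\m A_v)$ and
\[
p(r):=\langle p_v(r_v):v\in S\rangle\in R
\]
for every constraint $(S,R)$ and every $r\in R$.
\end{df}

Unlike in \cite[Definition 4.1]{MMMP}, the maps $p_v$ need not be polynomials. A consistent retraction carries every solution to a solution in the least blocks.

\begin{df}\label{reps}
Let $P$ be level minimal. A {\em system of representatives} chooses an element $c(v,s,t)\in A_v$ of level $t$ for all $v\in V$ and $t<s$ in $L_v$. It is {\em compatible} if
\[
\langle c(v,m_v,m'_v):v\in J\rangle\in\pr_JR
\]
whenever $(S,R)$ is a constraint, $m'<m$ in $\ov R$, and $J=I_R(m)\cap I_R(m')$ is nonempty.
\end{df}

The elements in the displayed tuple are defined, by Lemma~\ref{local}.

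\begin{thm}\label{retract}
A level consistent instance which has a compatible system of representatives has a consistent retraction onto the least blocks.
\end{thm}

\begin{proof}
We define $p_v$ by recursion on the level, starting with the identity on $\min(\m A_v)$. Let $s$ be any other level, and suppose that $p_v$ is defined on all levels below $s$. Let $\mathbf c^{v,s}$ list the elements $c(v,s,t)$, $t<s$, in increasing order of $\rk(v,t)$. Put
\begin{equation}\label{defp}
p_v(x)=p_v[\mathbf c^{v,s}](x)\qquad\text{when }\ell(x)=s.
\end{equation}

Fix a constraint $(S,R)$. For $m\in\ov R$ let $\rk m=\max_{u\in S}\rk(u,m_u)$. This function is order-preserving. There are arcs from $(v,t)$ to all the nodes $(u,m_R(v,t)_u)$, one of which is $(v,t)$ itself, so
\begin{equation}\label{ranks}
\rk m_R(v,t)=\rk(v,t).
\end{equation}
List $\ov R$ by increasing rank, breaking ties according to some linear extension of its order. The resulting list is again a linear extension.

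We prove by induction on $m\in\ov R$ that $p$ maps $R_m$ into $\min(R)$. The least member of $\ov R$ has the least level in every coordinate, and there $p$ is the identity. Let $m$ be any other member, and let $r\in R_m$.

For each $m'<m$ choose $e^{m'}\in R_{m'}$ so that
\begin{equation}\label{choice}
e^{m'}_v=c(v,m_v,m'_v)\qquad\text{for all }v\in I_R(m)\cap I_R(m').
\end{equation}
If the intersection is empty, any choice will do. Otherwise compatibility gives a tuple of $R$ with these coordinates. Its level is at least $m_R(v,m'_v)=m'$, where $v$ is any variable in the intersection, so Lemma~\ref{lower} moves it into $R_{m'}$.

Let $\mathbf e$ be the sequence of the tuples $e^{m'}$, $m'<m$, in the order of our list. By induction, $p$ maps $\bigcup_{m'<m}R_{m'}$ into $\min(R)$. We may therefore interpolate in the SMB algebra $R$, and obtain a tuple $p[\mathbf e](r)\in\min(R)$. Its $v$-coordinate is $p_v[\mathbf e_v](r_v)$, where $\mathbf e_v$ is the sequence of $v$-coordinates of $\mathbf e$. It remains to prove that this equals $p_v(r_v)$ for every $v\in S$.

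Suppose that $v\notin I_R(m)$. Then $m_R(v,m_v)<m$, so $\mathbf e_v$ has a member of level $m_v=\ell(r_v)$. Lemma~\ref{interp}(1) gives the desired equality.

Suppose that $v\in I_R(m)$. Consider an $m'<m$ with $v\notin I_R(m')$. Then $m_R(v,m'_v)$ is smaller than $m'$, so it comes earlier in the list, and it has the same $v$-coordinate. By Lemma~\ref{interp}(2) we may delete $e^{m'}_v$ from $\mathbf e_v$, and we do so for all such $m'$, from last to first. The indices which remain are exactly the $m_R(v,t)$ with $t<m_v$. By \eqref{choice} and \eqref{ranks}, the remaining sequence is $\mathbf c^{v,m_v}$. Now \eqref{defp} gives the desired equality.
\end{proof}

\section{Irreducible instances}

We recall some definitions from \cite{Zh}. A {\em path} in $P$ is a sequence $v_0,C_1,v_1,\dots,C_k,v_k$ in which $C_i$ is a constraint whose scope contains $v_{i-1}$ and $v_i$. It {\em connects} $a_0$ to $a_k$ if there are intermediate elements $a_i\in A_{v_i}$ such that each $C_i$ has a tuple with the values $a_{i-1},a_i$ at $v_{i-1},v_i$. An instance is {\em connected} if any two variables are joined by a path. It is {\em linked} if, for every $v$, any two elements of $A_v$ are connected by a path from $v$ to $v$.

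\begin{df}
The instance $P$ is {\em cycle consistent} if its constraint relations are subdirect and every path from $v$ to $v$ connects each element of $A_v$ to itself.

A {\em subinstance} of $P$ has some of the variables of $P$, with the same domains, and its constraints are projections of constraints of $P$. The instance $P$ is {\em irreducible} if every connected subinstance which is not linked has a solution through each element of each of its domains.
\end{df}

For finite algebras, the last sentence of the next theorem is the consequence of Zhuk's work which is quoted as Theorem 5.11 in \cite{MMMP}. The proof below answers Problem 7.1 of that paper.

\begin{thm}\label{zhuk}
Every cycle consistent and irreducible instance $P$ has a consistent retraction onto the least blocks. In particular, if $P$ has a solution, then it has a solution in the least blocks.
\end{thm}

\begin{proof}
Subdirectness makes $P$ level minimal. If $(v,s)\Rightarrow(v,t)$, then the constraints which witness the arcs form a path from $v$ to $v$. This path connects an element $a$ of level $s$ to itself. Following the arcs along it, we get $\ell(a)\ge t$. Thus $P$ is level consistent.

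For strands $\sigma$ and $\rho$, let $P_{\sigma\rho}$ be the following subinstance. Its variables are the $v\in W_\sigma\cap W_\rho$ with $\rho(v)<\sigma(v)$. Its constraints are the $(J,\pr_JR)$ which arise in Definition~\ref{reps} from a pair $m'<m$ with $m|_J=\sigma|_J$ and $m'|_J=\rho|_J$. By Lemma~\ref{local}, every condition of Definition~\ref{reps} belongs to one of these subinstances. So it suffices to find a solution of level $\rho$ of each $P_{\sigma\rho}$. Its values will serve as the $c(v,\sigma(v),\rho(v))$, and Theorem~\ref{retract} will apply.

We treat each connected component $P'$ of $P_{\sigma\rho}$ separately. Components with one variable are trivial. Consider one of the constraints above, and let $r\in R$ and $v\in J$. Then
\[
\ell(r_v)\ge\sigma(v)\iff\ell(r)\ge m,\qquad
\ell(r_v)\ge\rho(v)\iff\ell(r)\ge m',
\]
and the right-hand sides do not depend on $v$. By the first equivalence, no path in $P'$ connects an element of level $\sigma(v)$ to one of level $\rho(v)$. Hence $P'$ is not linked. By irreducibility, for each of its variables $v$ it has a solution $f_v$ with $\ell(f_v(v))=\rho(v)$. By the second equivalence and connectedness, $\ell(f_v(u))\ge\rho(u)$ for all variables $u$ of $P'$. The product of all the $f_v$ is a solution of level $\rho$.
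\end{proof}

\begin{rmk}
We have used Zhuk's definition of irreducibility. Definition 5.7 of \cite{MMMP} admits fewer subinstances, since each chosen constraint is projected only once, onto a fixed set of variables. The wider definition is necessary, as the following example shows.

Put a variable with domain $\m E$ on each edge of $K_{3,3}$. At each vertex, require that the three values are all $\top$, or lie in $\mathbb Z_2$ and have a prescribed sum. Let the six sums add up to $1$. Replace the constraints at two nonadjacent vertices by their direct product. This instance is cycle consistent and has the solution $\top$, but it has no solution in $\mathbb Z_2$. A connected subinstance of the narrower kind which is not linked must miss one factor of the product. It then has solutions through all elements, because any five of the six equations do.
\end{rmk}

\section{The reduction to the blocks}

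\subsection{Closed instances}

\begin{df}
A level minimal instance is {\em closed} if $m_R(v,s)_u\ge t$ whenever $(v,s)\Rightarrow(u,t)$ and $(S,R)$ is a constraint with $u,v\in S$.
\end{df}

Taking $u=v$, we see that a closed instance is level consistent. Moreover, if the scope of $(S,R)$ meets $W_\sigma$, then $m_R(v,\sigma(v))$ is the same for all $v\in S\cap W_\sigma$. We denote it by $m_R(\sigma)$. It agrees with $\sigma$ on $S\cap W_\sigma$.

\begin{lm}\label{close}
In time polynomial in the size of the outline, and without calling the oracle, one can either find that $P$ has no solution or tighten $P$ to a closed instance with the same solutions.
\end{lm}

\begin{proof}
While some projection $\pr_v\ov R$ is smaller than $L_v$, tighten $L_v$ to it. If a set becomes empty, there is no solution. Otherwise we reach a level minimal instance and compute $\Rightarrow$. If closedness fails for $(v,s)\Rightarrow(u,t)$ and $(S,R)$, remove from $\ov R$ all $m$ with $m_v\ge s$ and $m_u\not\ge t$, and start again. The remaining set is closed under meets. No solution is lost, since solutions respect $\Rightarrow$. Every step makes the outline smaller.
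\end{proof}

\subsection{Critical sets}

In this subsection $P$ is closed.

\begin{df}
A strand $\sigma$ is {\em realized on} $W\subseteq V$ if $P|_{W\cap W_\sigma}$ has a solution of level $\sigma|_{W\cap W_\sigma}$. The set $W$ is {\em good} if every strand is realized on it. It is {\em critical} if it is not good, but all its proper subsets are.
\end{df}

The empty set is good, and subsets of good sets are good.

\begin{lm}\label{onecall}
One call to the block oracle decides whether all strands in a given family are realized on a given set $W$. The call uses each block of each constraint at most once.
\end{lm}

\begin{proof}
For a strand $\sigma$, take a variable ranging over the block $\sigma(v)$ for each $v\in W\cap W_\sigma$. For each constraint $(S,R)$ whose scope meets $W\cap W_\sigma$, impose the block of $R$ of level $m_R(\sigma)$, with fresh variables at the coordinates outside $W\cap W_\sigma$. By Lemma~\ref{lower}, this block instance has a solution iff $\sigma$ is realized on $W$. Take the disjoint union of these instances over the family. By Lemma~\ref{local}, different strands use different blocks of $R$.
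\end{proof}

\begin{lm}\label{critical}
Let $W$ be critical, and let $\tau$ be the strand of greatest rank which is not realized on $W$. Then $W\subseteq W_\tau$. Let $\Sigma$ be the set of strands $\sigma\ne\tau$ such that $W\subseteq W_\sigma$ and $\sigma\Rightarrow\tau$. For each $v\in W$, the set
\[
K_v=\{s\in L_v:\ s\not\ge\tau(v),\ \text{or }s\ge\sigma(v)\text{ for some }\sigma\in\Sigma\}
\]
is closed under meets, omits $\tau(v)$, and contains $\ell(f(v))$ for every solution $f$ of $P$.
\end{lm}

\begin{proof}
The set $W\cap W_\tau$ is not good, so it equals $W$. The main step is the following.

\smallskip
{\bf Claim.} Let $f$ be a solution of $P|_W$ with $\ell(f(v))\ge\tau(v)$ for all $v\in W$. Then $\sigma(v)\le\ell(f(v))$ for some $\sigma\in\Sigma$ and some $v\in W$.

\smallskip
{\em Proof of the Claim.} Suppose otherwise. Let $Q$ be obtained from $P|_W$ by tightening each $L_v$ to the interval $[\tau(v),\ell(f(v))]$. Then $f$ is a solution of $Q$. We shall apply Theorem~\ref{retract} to $Q$.

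Let $(S,R)$ be a constraint of $P$ whose scope meets $W$, and let $R'$ be the corresponding relation of $Q$. Let $(v,s)$ be a node of $Q$ with $v\in S$. The tuple $m_R(v,s)$ lies above $m_R(\tau)$, and below the level of any member of $R$ which extends $f|_{S\cap W}$. Its restriction to $S\cap W$ therefore belongs to $\ov{R'}$. Hence $Q$ is level minimal, and
\begin{equation}\label{same}
m_{R'}(v,s)=m_R(v,s)|_{S\cap W}.
\end{equation}
Consequently every arc of $Q$ is an arc of $P$. So $Q$ is level consistent, and each strand of $Q$ is contained in a strand of $P$.

Let $(v,s)$ be a node of $Q$ with $s>\tau(v)$, and let $\sigma$ be its strand in $P$. Then $\sigma\Rightarrow\tau$ and $\sigma\ne\tau$, while $\sigma\notin\Sigma$ by our supposition. Thus $W\cap W_\sigma$ is a proper subset of $W$, and it is good. For each such $\sigma$ and each strand $\rho$ of $P$, fix a solution $h_{\sigma\rho}$ of level $\rho$ of the restriction of $P$ to $W\cap W_\sigma\cap W_\rho$. For nodes $(v,s)$ and $(v,t)$ of $Q$ with $t<s$, put
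\[
c(v,s,t)=h_{\sigma\rho}(v),\qquad\text{where }(v,s)\in\sigma\text{ and }(v,t)\in\rho.
\]

To check compatibility, let $m'<m$ in $\ov{R'}$, and let $J=I_{R'}(m)\cap I_{R'}(m')$ be nonempty. By Lemma~\ref{local}, the nodes $(v,m_v)$, $v\in J$, lie in one strand $\sigma$ of $P$, and the nodes $(v,m'_v)$, $v\in J$, lie in one strand $\rho$. The tuple to be checked is thus $h_{\sigma\rho}|_J$, which extends to some $r\in R$. We have $\ell(r)\ge m_R(\rho)$, and $m_R(\rho)|_{S\cap W}=m'$ by \eqref{same}. By Lemma~\ref{lower} we may take $r$ of level $m_R(\rho)$. Then $r|_{S\cap W}\in R'$, as required.

By Theorem~\ref{retract}, $Q$ has a solution in its least blocks. This says that $\tau$ is realized on $W$, a contradiction. The Claim is proved.

\smallskip
Let $f$ be a solution of $P$ and $v\in W$, and suppose that $\ell(f(v))\ge\tau(v)$. Since $f$ respects $\Rightarrow$, this inequality holds on all of $W$. By the Claim, some $\sigma\in\Sigma$ lies below $\ell(f)$ at one variable of $W$, and hence at all of them. Thus $\ell(f(v))\in K_v$. Also $\tau(v)\notin K_v$, because $\sigma(v)>\tau(v)$ for all $\sigma\in\Sigma$.

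If $\Sigma$ is empty, then $K_v$ is a down-set, so it is closed under meets. Suppose that $\Sigma$ is nonempty. Its members have greater rank than $\tau$, so each $\sigma\in\Sigma$ is the level of a solution of $P|_W$. Apply the Claim to the product of these solutions. We obtain $\sigma_0\in\Sigma$ and $u\in W$ such that $\sigma_0(u)\le\sigma(u)$ for all $\sigma\in\Sigma$. Then $\sigma\Rightarrow\sigma_0$ for all $\sigma\in\Sigma$, and so $\sigma_0(v)\le\sigma(v)$ for every $v\in W$. Therefore
\[
K_v=\{s\in L_v:\ s\ge\tau(v)\text{ implies }s\ge\sigma_0(v)\},
\]
which is closed under meets.
\end{proof}

\subsection{The algorithm}

\begin{thm}\label{main}
There is a deterministic algorithm which, given the outline of an instance $P$ over arbitrary SMB algebras with finitely many blocks, decides whether $P$ has a solution. If it does, the algorithm finds the least level of a solution. It runs in time polynomial in the size of the outline, and it makes $O(N\log N)$ calls to the block oracle, where $N\ge2$ is the total number of blocks in the domains.
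\end{thm}

\begin{proof}
The algorithm is as follows.
\begin{enumerate}
\item[{\bf Step 1.}] Apply Lemma~\ref{close}. If it finds that there is no solution, output `NO' and stop. Otherwise compute the strands and their ranks.
\item[{\bf Step 2.}] If $V$ is good, output `YES', together with the least element $0_v$ of each current $L_v$, and stop.
\item[{\bf Step 3.}] Find a critical set $W$, and the strand $\tau$ of greatest rank which is not realized on $W$.
\item[{\bf Step 4.}] For each $v\in W$, tighten $L_v$ to the set $K_v$ of Lemma~\ref{critical}. Go to Step 1.
\end{enumerate}
By Lemmas~\ref{close} and~\ref{critical}, the set of solutions never changes. Hence the answer `NO' is correct.

In Step 2, each $m_R(v,0_v)$ is the least member of $\ov R$, whose coordinates are the levels $0_u$. So the nodes $(v,0_v)$ form one strand for each connected component of $P$. If $V$ is good, these strands are realized on $V$, and together they give a solution of level $\langle 0_v:v\in V\rangle$. This is clearly the least level of a solution.

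We implement Step 3 using Lemma~\ref{onecall}. Let $V=\{1,\dots,n\}$, and start with $W=\emptyset$. Find by binary search the least $i\ge0$ for which $W\cup\{1,\dots,i\}$ is not good. If $i=0$, stop. Otherwise add $i$ to $W$ and repeat. The successive values of $i$ decrease, and the final $W$ is not good. For $i\in W$, the set $W\setminus\{i\}$ is contained in the union of $\{1,\dots,i-1\}$ and the elements added before $i$. This union is good by the choice of $i$. Thus $W$ is critical. One more binary search finds $\tau$, by asking whether all strands of at least a given rank are realized on $W$.

A round which reaches Step 4 therefore makes $O(|W|\log N)$ calls, and it removes at least $|W|\ge1$ nodes. There are $N$ nodes at the start. So there are at most $N+1$ rounds and $O(N\log N)$ calls in total. Each round takes polynomial time.
\end{proof}

If the oracle also returns solutions of block instances, then the last call gives a solution of $P$.

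\subsection{Applications}

For a set $\Gamma$ of subuniverses of finite powers of an SMB algebra $\m A$, let $\Gamma^b$ be the multisorted language whose sorts are the blocks of $\m A$ and whose relations are the blocks of the members of $\Gamma$.

\begin{cor}\label{turing}
Let $\m A$ be an SMB algebra with finitely many blocks, and let $\Gamma$ be a finite set of subuniverses of finite powers of $\m A$. Then $CSP(\Gamma)$ is polynomial-time Turing reducible to $CSP(\Gamma^b)$. If $\Gamma$ contains the blocks of $\m A$ as unary relations, the two problems are polynomial-time Turing equivalent.
\end{cor}

\begin{proof}
Replace each constraint with repeated variables by the relation obtained by identifying the corresponding coordinates. Only finitely many relations arise, so the outline is computed in polynomial time. Their blocks are members of $\Gamma^b$ applied to repeated variables. Now use Theorem~\ref{main}. For the converse, each member of $\Gamma^b$ is the intersection of a member of $\Gamma$ with a product of blocks.
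\end{proof}

\begin{cor}\label{affine}\mbox{}
\begin{enumerate}
\item {\rm(\cite{BuSMB,MMMP})} The CSP over a finite SMB algebra is tractable.
\item Suppose that each block of each domain is a finitely generated abelian group, on which $d(x,y,z)=x-y+z$. Then an instance can be decided in polynomial time from its outline, presentations of the groups, and descriptions of the $R_m$ as cosets by generators, with all integers written in binary.
\end{enumerate}
In particular, if $\m A$ has finitely many blocks, all as in {\rm(2)}, then $CSP(\Gamma)$ is tractable for every finite set $\Gamma$ of subuniverses of finite powers of $\m A$.
\end{cor}

\begin{proof}
In (1), block instances are instances over fixed finite algebras with a common Mal'cev operation, and these are solvable in polynomial time \cite{BD}. In (2), each $R_m$ is nonempty and closed under $x-y+z$, so it is a coset of a subgroup of a finitely generated abelian group. A block instance is then a system of linear equations over $\mathbb Z$, and such systems are solvable in polynomial time \cite{KB}.
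\end{proof}

\section{Lower bounds}

In this section we consider deterministic algorithms which read the outline and decide the instance by calling the block oracle. Their running time and the size of their calls are unrestricted.

We use one construction twice. For a finite semilattice $L$ and a nonempty set $X$, give $L\times X$ the levels $\ell(s,p)=s$ and the multiplication
\[
(s,p)\,y=(s\mt\ell(y),p).
\]
For $w\in L$, we may {\em add a star at level $w$}. This is a new element $\star$ with $\ell(\star)=w$ and
\[
\star\,y=\star\ \text{ if }\ell(y)\ge w,\qquad \star\,(s,p)=(w\mt s,p)\ \text{ if }s\not\ge w.
\]
Both multiplications satisfy \eqref{mult}.

\subsection{The number of calls}

\begin{prp}\label{calls}\mbox{}
\begin{enumerate}
\item For every finite semilattice $L$, instances with one variable whose semilattice of levels is $L$ require $|L|$ calls in the worst case.
\item Instances over the three-element algebra $\m E$ require $\Omega(N\log N)$ calls in the worst case.
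\end{enumerate}
\end{prp}

\begin{proof}
(1) Let $P$ have the domain $L\times\{0,1\}$ and the two constraints $L\times\{0\}$ and $L\times\{1\}$. Let $P^w$ be obtained by adding a star at level $w$ to the domain and to both relations. The relations are closed under multiplication. On each block, let $d(x,y,z)$ be $z$ if $x=y$ and $x$ otherwise. This Mal'cev operation preserves all subsets. All these instances have the same outline, each $P^w$ has a solution, and $P$ has none.

Run the algorithm on $P$. A positive answer of the oracle is also correct for every $P^w$. A negative answer means that some variable of the call, of level $s$ say, is subject to both constraints. That answer is correct for every $P^w$ with $w\ne s$. So fewer than $|L|$ calls cannot distinguish $P$ from all the $P^w$.

(2) Let $G$ be a graph on $\{1,\dots,n\}$. Take variables $x_1,\dots,x_n$ with domain $\m E$, so that $N=2n$. Require $x_1=\top$, $x_n=0$, and $x_v\in\{0,\top\}$ for all $v$. For each ordered pair $u\ne v$, require $(x_u,x_v)\in R_{uv}$, where $R_{uv}=E^2\setminus\{(\top,0)\}$ if $uv$ is an edge and $R_{uv}=E^2$ otherwise. These relations are subuniverses, and the outline does not depend on $G$. There is a solution iff $1$ and $n$ lie in different components of $G$.

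Every block of every constraint is a product of unary relations. The only block of $R_{uv}$ which depends on $G$ is $\{\top\}\times\{1\}$ for an edge and $\{\top\}\times\mathbb Z_2$ for a non-edge. Hence a block instance is unsolvable iff $G$ has an edge in a certain set of pairs, which is determined by the call. If the pairs are divided between two players, each of whom knows which of their own pairs are edges, they can answer a call by exchanging two bits. Hajnal, Maass and Tur\'an \cite{HMT} proved that, when the pairs are divided equally, deciding whether two given vertices are connected requires $\Omega(n\log n)$ bits of deterministic communication.
\end{proof}

\subsection{Taylor blocks}

Consider the following weaker setting. Each domain has a multiplication satisfying \eqref{mult}, and each block has an idempotent commutative binary operation $\circ$ in place of $d$. Constraint relations are closed under multiplication, and their blocks are closed under $\circ$. We call these {\em instances with Taylor blocks}. They are preserved by the idempotent commutative operation $(xy)\circ(yx)$, which is a Taylor operation. Over a fixed finite domain they are therefore tractable \cite{Bu,Zh}, and one might expect Theorem~\ref{main} to extend to them. It does not.

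\begin{thm}\label{taylor}
For every even $n\ge4$, instances with Taylor blocks which have $n$ variables, binary constraints, and three blocks in each domain require at least $2^{n/2+1}$ calls in the worst case.
\end{thm}

\begin{proof}
Write $n=2k+2$ and $V=\{1,\dots,n\}$. Let $L=\{0,a,b\}$ with $a\mt b=0$. For $v\in V$, let $X_v$ be the set of functions $p:V\setminus\{v\}\to\mathbb Q\cap[0,1]$ whose values have sum at most $k$.

The instance $P$ has the domains $L\times X_v$. For each pair $u<v$ it has a constraint $R_{uv}$, which consists of the pairs $((s,p),(t,q))$ such that
\[
p(v)+q(u)\ge1,\qquad s\ne0\text{ implies }q(u)=1,\qquad t\ne0\text{ implies }p(v)=1.
\]
It has no solution, since summing the first condition over all pairs would give $\binom n2\le nk$.

For $w\in\{a,b\}^V$, form $P^w$ by adding a star $\star_v$ at level $w_v$ to each domain. To $R_{uv}$ add the pair $(\star_u,\star_v)$, the pairs $(\star_u,(0,q))$ with $q(u)=1$, and the pairs $((0,p),\star_v)$ with $p(v)=1$. The stars form a solution of $P^w$. All these instances have the same outline, with $\ov{R_{uv}}=L^2$.

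We check that the relations are closed under multiplication on the right by any of their pairs $(y,z)$. A pair without stars keeps its functions and can only lose in level, so it stays in the relation. A pair $(\star_u,(0,q))$ with $q(u)=1$ either stays the same or becomes $((0,p),(0,q))$, and the symmetric case is alike. For $(\star_u,\star_v)$ there are three cases.
\begin{itemize}
\item If $\ell(y)=w_u$ and $\ell(z)=w_v$, the product is $(\star_u,\star_v)$.
\item If only one equality holds, say the first, then $z=(t,q)$. We have $q(u)=1$ because $\ell(y)\ne0$, and the product is $(\star_u,(0,q))$.
\item If neither holds, then $y=(s,p)$ and $z=(t,q)$, and the product is $((0,p),(0,q))$.
\end{itemize}
In each case the product belongs to the relation.

On a block, put $(s,p)\circ(s,p')=(s,(p+p')/2)$, and let the star be a neutral element. The blocks of $R_{uv}$ in $P$ are convex. Passing to $P^w$ either adds the neutral pair $(\star_u,\star_v)$ to a block, or adds a star to a coordinate which is unconstrained in that block, or changes nothing. So all blocks are closed under $\circ$.

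Run the algorithm on $P$. Positive answers of the oracle are correct for every $P^w$. Consider a call with a negative answer. Say that a variable of the call has {\em sort} $v$ if it ranges over a block of the domain of $v$, and that it is {\em high} if this block has nonzero level. Two variables are {\em neighbours} if they share a constraint. In a solution of the call over $P^w$, high neighbours of a star are stars.

Suppose first that each high variable has high neighbours of at most $k$ sorts. In a solution over $P^w$, replace each star $\star_v$ by $(w_v,p)$, where $p$ is the characteristic function of the set of sorts of its high neighbours. This would give a solution over $P$. So the negative answer is correct for every $P^w$.

Otherwise, fix a high variable and $k+1$ high neighbours of it of different sorts. In any solution over $P^w$ this variable is a star, since otherwise its function would take the value $1$ at $k+1$ points. Then the chosen neighbours are stars as well, and the levels of these variables prescribe $k+2$ coordinates of $w$. So the negative answer is correct for all but at most $2^{n-k-2}$ of the $P^w$.

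The algorithm must distinguish $P$ from all $2^n$ instances $P^w$. It therefore makes at least $2^{k+2}=2^{n/2+1}$ calls.
\end{proof}

\section{Concluding remarks}

The Mal'cev identities enter the reduction only through Lemma~\ref{interp}, and Theorem~\ref{taylor} shows that Taylor identities cannot replace them. That theorem concerns algorithms which see the blocks only through the oracle, and it leaves room for intermediate conditions. We do not know the answer to the following.

\begin{prb}
Does a polynomial number of calls suffice when the blocks have a majority operation or, more generally, a cube operation of fixed arity?
\end{prb}

One may also weaken the assumption on the quotient. Our proof uses the least tuples $m_R(v,s)$, and we have not been able to do without them. When all classes are singletons, the next statement is the tractable half of the Dichotomy Theorem.

\begin{prb}
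Let an idempotent algebra have a congruence with finitely many classes. Suppose that one term is a Taylor operation on the quotient and the first projection on each class, and that another is a Mal'cev operation on each class. Is the CSP over this algebra reducible in polynomial time to the CSP inside the classes?
\end{prb}

\begin{thebibliography}{99}

\bibitem{BF}
Bergman, C., Failing, D.:
Commutative idempotent groupoids and the constraint satisfaction problem.
Algebra Universalis {\bf 73}, 391--417 (2015)

\bibitem{Bo}
Bodirsky, M.:
Taylor CSPs are FPT when parameterized by domain size.
arXiv:2612.43838 (2026)

\bibitem{BDMPU}
Brady, Z., Djapi\'c, P., Markovi\'c, P., Proki\'c, A., Uljarevi\'c, V.:
The colored edge theory of A. Bulatov and binary absorption in minimal Taylor algebras.
arXiv:2604.05231 (2026)

\bibitem{Bu}
Bulatov, A.:
A dichotomy theorem for nonuniform CSPs.
In: Proc. 58th IEEE Symp. on Foundations of Computer Science (FOCS), pp. 319--330 (2017)

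\bibitem{BuSMB}
Bulatov, A.:
Constraint Satisfaction Problems over semilattice block Mal'tsev algebras.
Information and Computation {\bf 268}, Article no. 104437 (2019)

\bibitem{BD}
Bulatov, A., Dalmau, V.:
A simple algorithm for Mal'tsev constraints.
SIAM J. Comput. {\bf 36}, 16--27 (2006)

\bibitem{FV}
Feder, T., Vardi, M. Y.:
The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory.
SIAM J. Comput. {\bf 28}, 57--104 (1998)

\bibitem{HMT}
Hajnal, A., Maass, W., Tur\'an, G.:
On the communication complexity of graph properties.
In: Proc. 20th ACM Symp. on Theory of Computing (STOC), pp. 186--191 (1988)

\bibitem{KB}
Kannan, R., Bachem, A.:
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
SIAM J. Comput. {\bf 8}, 499--507 (1979)

\bibitem{MMMP}
Markovi\'c, P., Mar\'oti, M., McKenzie, R., Proki\'c, A.:
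SMB algebras II: On the Constraint Satisfaction Problem over Semilattices of Mal'cev Blocks.
arXiv:2604.05161 (2026)

\bibitem{So}
Solomon, L.:
The Burnside algebra of a finite group.
J. Combinatorial Theory {\bf 2}, 603--615 (1967)

\bibitem{Zh}
Zhuk, D.:
A proof of the CSP Dichotomy Conjecture.
J. ACM {\bf 67}(5), Article no. 30 (2020)

\bibitem{ZhUniv}
Zhuk, D.:
Universal algorithms for the Constraint Satisfaction Problem.
arXiv:2612.39321 (2026)

\end{thebibliography}
\end{document}
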